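# Kreweras walks by winding angle: a short proof by one contour integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elvey Price expressed the generating functions of Kreweras walks, counted by length and by winding angle around a cell or a vertex, in terms of theta functions. We give a short, complete proof of both formulas. The walks from any vertex of the universal cover to the base point are counted by one explicit contour integral, which we verify from the first-step recurrence. Shifting the contour by a period gives the two formulas.

## 1. The theorem, and what is new

Let $\omega=e^{2\pi i/3}$. A *Kreweras walk* is a walk in $\mathbb C$ with steps $1,\omega,\omega^2$. We place the lattice in two ways, and in both we write $w_k=\omega^kw_0$.

* **Case C (cell-centred).** Here $w_0=(1-\omega)/3$ and the vertex set is $w_0+\mathbb Z[\omega]$. The origin is the centre of the anticlockwise triangle $w_0\to w_1\to w_2\to w_0$.
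* **Case V (vertex-centred).** Here $w_0=-\omega^2$ and the vertex set is $\mathbb Z[\omega]\setminus\{0\}$. The vertices $w_0,w_1,w_2$ are those from which a step would lead to the forbidden origin.

For $k\in\mathbb Z$, consider the walks from $w_0$ to $w_k$ with winding angle $2\pi k/3$ around the origin. Denote their length generating function by $E_k(t)$ in case C and by $\tilde E_k(t)$ in case V. Put $E(t,s)=\sum_kE_ks^k$ and $\tilde E(t,s)=\sum_k\tilde E_ks^k$.

Define
$$T_\ell(u,q)=\sum_{m\in\mathbb Z}(-1)^m(2m+1)^\ell q^{m(m+1)/2}u^{m+1}.$$
Pairing $m$ with $-1-m$ gives the form used in [4]. Let $q=t^3+15t^6+\cdots$ be the series determined by
$$t=q^{1/3}\frac{T_1(1,q^3)}{4T_0(q,q^3)+6T_1(q,q^3)}.\tag{1}$$

**Theorem 1** (Elvey Price [4, Theorems 1 and 2]). *We have*
$$E(t,s)=\frac{s}{(1-s^3)t}\left(s-q^{-1/3}\frac{T_1(q^2,q^3)}{T_1(1,q^3)}-q^{-1/3}\frac{T_0(q,q^3)\,T_1(sq^{-2/3},q)}{T_1(1,q^3)\,T_0(sq^{-2/3},q)}\right),\tag{C}$$
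$$\tilde E(t,s)=\frac{sq^{-2/3}}{t(1+s+s^2)}\,\frac{T_0(q,q^3)^2}{T_1(1,q^3)^2}\left(B-\frac{T_2(s,q)}{2T_0(s,q)}+\frac{T_3(1,q)}{6T_1(1,q)}\right),\tag{V}$$
*where*
$$B=\frac{T_1(q,q^3)^2}{T_0(q,q^3)^2}-\frac{T_2(q,q^3)}{T_0(q,q^3)}+\frac{T_3(1,q^3)}{3T_1(1,q^3)}.$$

### Previous work

Budd [3] obtained the analogous results on the square lattice by diagonalising matrices that count paths. For the Kreweras lattice, the only proof I know is the one outlined in [4]. It cuts the universal cover into wedges and derives a functional equation in two catalytic variables. A theta parametrisation of the kernel turns this into a difference equation for an unknown function. One must then continue that function to a strip, locate its poles, solve the difference equation uniquely, recover the boundary series and take a limit. Case V requires solving a second functional equation. An analytic framework of this kind is developed in detail, for walks in cones, in [5].

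### What is new

The new contributions are the proof below and the formula on which it rests (Theorem 3). That formula counts walks from an arbitrary vertex and covers both cases.

The proof has no catalytic equation, no analytic continuation of an unknown function and no difference equation to solve. The variable $s$ enters only in the last step, where two Lambert series are summed. The one analytic ingredient shared with [4] is the classical parametrisation of a cubic (Lemma 2), which we prove.

Besides Liouville's theorem and the residue theorem, we use only Jacobi's triple product
$$T_0(u,q)=(u-1)\prod_{m\ge1}(1-q^m)(1-q^mu)(1-q^m/u).\tag{2}$$

The idea of superposing plane waves along a contour that moves with the polar angle is Sommerfeld's [8]. Lattice versions appear in work of Kenyon [6], Bobenko, Mercat and Suris [1], and Boutillier, de Tilière and Raschel [2]. Shanin and Korolkov [7] use it on finite branched covers of the square lattice. To my knowledge, it has not been applied to Theorem 1 before.

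### Conventions

By (1), $t=p+O(p^4)$ is an invertible convergent series in $p=q^{1/3}$. For $|s|=1$ and $s^3\ne1$, both sides of (C) and (V) are convergent Laurent series in $p$ whose coefficients are rational in $s$. It therefore suffices to prove the identities for such $s$ and all small $q>0$.

Fix $q>0$ so small that
$$0<t<\tfrac13\qquad\text{and}\qquad q^{1/3}|T_0(u,q^3)|\le|T_0(qu,q^3)|\quad\text{for }|u|=1.\tag{3}$$
This is possible because $T_0(u,q^3)\to u-1$ and $T_0(qu,q^3)\to-1$ uniformly as $q\to0$. Write $q^z=e^{-\lambda z}$ with $\lambda>0$, and let $\varpi=2\pi i/\lambda$ be the period of $q^z$.

## 2. Plane waves

Put $\vartheta(z)=q^{-z/2}T_0(q^z,q^3)$. Termwise differentiation gives
$$\vartheta^{(\ell)}(z)=(-\lambda/2)^\ell q^{-z/2}T_\ell(q^z,q^3).\tag{4}$$
We work with the entire function
$$f(z)=q^{z^2/6}\vartheta(z)=q^{-3/8}\sum_{m\in\mathbb Z}(-1)^mq^{(z+3m+3/2)^2/6}.$$
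The sum shows that $f$ is odd, is real on $\mathbb R$, and satisfies $f(z+3)=-f(z)$. By (2), its zeros are simple and form the lattice $3\mathbb Z+\varpi\mathbb Z$. From (4),
$$c:=\frac{\lambda f(1)}{f'(0)}=-2q^{-1/3}\frac{T_0(q,q^3)}{T_1(1,q^3)},\qquad 
\frac{f'(z)}{f'(0)}=-\frac z3\,\frac{\lambda f(z)}{f'(0)}+q^{z(z-3)/6}\frac{T_1(q^z,q^3)}{T_1(1,q^3)}.\tag{5}$$
Taking $z=1$, we see that (1) says
$$\frac{f'(1)}{f'(0)}=\frac1{6t}.\tag{6}$$

Let $f_j(z)=(-1)^jf(z-j)$. This depends only on $j$ modulo 3, and
$$f_0(z)=f(z),\qquad f_1(z)=f(1-z),\qquad f_2(z)=-f(1+z).$$
Since $f(z)=q^{z(z-3)/6}T_0(q^z,q^3)$, there is a constant $K\neq0$ such that
$$f_j(z+1)=-f_{j-1}(z),\qquad f_j(z+\varpi)=Ke^{-2\pi iz/3}\,\omega^jf_j(z).\tag{7}$$

**Lemma 2** (the Hesse cubic). $\ t\,(f_0^3+f_1^3+f_2^3)=f_0f_1f_2$.

*Proof.* By (7), the quotient $(f_0^3+f_1^3+f_2^3)/(f_0f_1f_2)$ has periods $1$ and $\varpi$. Modulo these periods, its only possible pole is $0$. There the numerator is $-6f(1)^2f'(1)z+O(z^2)$ and the denominator is $-f(1)^2f'(0)z+O(z^2)$. So the quotient is entire, and by Liouville's theorem it equals $6f'(1)/f'(0)=1/t$. ∎

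Give a vertex $v$ the coordinates $n_j=n_j(v)=2\operatorname{Re}(v\omega^{-j})$, indexed modulo 3. They sum to zero. The step $\omega^j$ adds $2$ to $n_j$ and subtracts $1$ from the other two coordinates. At $w_k$,
$$(n_k,n_{k+1},n_{k+2})=(1,-1,0)\ \text{ in case C},\qquad (n_k,n_{k+1},n_{k+2})=(1,1,-2)\ \text{ in case V}.$$
Hence all coordinates are integers, and $n_{j+1}-n_j\equiv\varepsilon\pmod3$, where $\varepsilon=1$ in case C and $\varepsilon=0$ in case V.

A nonzero integer triple with sum $0$ and maximum at most $1$ is a permutation of $(1,-1,0)$ or $(1,1,-2)$. By the congruence, *every vertex other than $w_0,w_1,w_2$ therefore has a coordinate at least 2.*

For a vertex $v$, and also for $v=0$, define the *plane wave*
$$e_v(z)=f_0(z)^{n_0}f_1(z)^{n_1}f_2(z)^{n_2}.$$
It has period 3. It has order $n_k$ at each point of $k+\varpi\mathbb Z$, for $k\in\mathbb Z$, and no other zeros or poles. Since $e_{v+\omega^j}=e_v\,f_j^3/(f_0f_1f_2)$, Lemma 2 gives
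$$e_v=t\,(e_{v+1}+e_{v+\omega}+e_{v+\omega^2}).\tag{8}$$
From (7) we also get
$$e_{\omega v}(z)=e_v(z-1),\qquad e_v(z+\varpi)=\omega^{n_1-n_2}e_v(z)=\omega^{-\varepsilon}e_v(z).\tag{9}$$

## 3. The integral formula

Lift the lattice to the universal cover of $\mathbb C\setminus\{0\}$, so that each vertex has a real argument. Coordinates and plane waves are those of the projected vertex. From now on, $w_k$ denotes the lift with argument $2\pi k/3-\pi/6$ in case C and $2\pi k/3+\pi/3$ in case V.

Let $G(v)$ be the length generating function of walks on the cover from $v$ to $w_0$. By rotation, $G(w_{-k})$ equals $E_k$ in case C and $\tilde E_k$ in case V.

The cover is the union of the half-planes
$$P_k=\{v:\ |\arg v-2\pi k/3|<\pi/2\},\qquad k\in\mathbb Z.$$
Only consecutive half-planes meet. Each $P_k$ contains $w_k$ and projects bijectively onto $\{n_k>0\}$.

For a meromorphic function $F$ of period $\varpi$ with no pole on $\operatorname{Re}z=r$, let
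$$\langle F\rangle_r=\int_0^1F(r+y\varpi)\,dy$$
be its mean on that line. For $a<b$, the residue theorem gives
$$\langle F\rangle_b-\langle F\rangle_a=\lambda\sum_{a<\operatorname{Re}z<b}\operatorname{Res}_zF,\tag{10}$$
where poles are counted modulo $\varpi$. Finally, put
$$\rho(z)=\frac1{1-q^z}=\frac1{\lambda z}+\frac12+\frac{\lambda z}{12}+O(z^3),\qquad 
\kappa(z)=\begin{cases}q^{2z/3}\rho(z)&\text{in case C},\\ \rho(z)-\rho(z-1)&\text{in case V}.\end{cases}$$
Then $\kappa(z+\varpi)=\omega^\varepsilon\kappa(z)$, so $e_v\kappa$ has period $\varpi$ by (9).

**Theorem 3.** *In both cases, for every vertex $v\in P_k$ and every real $r$ with $|r-k|<1$,*
$$t\,G(v)=\langle e_v\kappa\rangle_r.$$

*Proof.* The poles of $\kappa$ are simple and lie in $\mathbb Z+\varpi\mathbb Z$. If $v\in P_k$, then $e_v$ vanishes on $k+\varpi\mathbb Z$, so $e_v\kappa$ is holomorphic in the strip $|\operatorname{Re}z-k|<1$. Consecutive strips overlap. By (10), the right-hand side therefore depends only on $v$. Call it $H(v)$.

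We show that $H$ is bounded and satisfies
$$H(v)=t\,\delta_{v,w_0}+t\sum_{v\to v'}H(v'),\tag{11}$$
where the sum is over the allowed steps from $v$.

*The recurrence away from the origin.* If $v$ is none of the $w_k$, then $v\in P_k$ for some $k$ with $n_k(v)\ge2$. Its three successors also lie in $P_k$. Multiplying (8) by $\kappa$ and averaging on $\operatorname{Re}z=k$ gives (11).

*The recurrence at $w_k$.* The successors of $w_k$, in the coordinates $(n_k,n_{k+1},n_{k+2})$, are as follows.

| | step $\omega^k$ | step $\omega^{k+1}$ | step $\omega^{k+2}$ |
|---|---|---|---|
| Case C | $(3,-2,-1)\in P_k$ | $(0,1,-1)=w_{k+1}\in P_{k+1}$ | $(0,-2,2)\in P_{k-1}$ |
| Case V | $(3,0,-3)\in P_k$ | $(0,3,-3)\in P_{k+1}$ | the origin (forbidden) |

In case C, multiply (8) by $\kappa$ and average on $\operatorname{Re}z=k-\frac12$. This line computes $H$ at $w_k$ and at its first and third successors. The remaining wave $e_{w_{k+1}}$ is regular at $k$, and $\kappa$ has a pole there only if $k=0$. Since $e_{w_1}(0)=f_1(0)/f_2(0)=-1$, formula (10) gives
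$$\langle e_{w_{k+1}}\kappa\rangle_{k-1/2}=H(w_{k+1})-\lambda\operatorname{Res}_k(e_{w_{k+1}}\kappa)=H(w_{k+1})+\delta_{k,0}.$$
This proves (11).

In case V, average on $\operatorname{Re}z=k+\frac12$ instead. This line computes $H$ at $w_k$ and at both allowed successors. Since $e_0=1$, the origin contributes $t\langle\kappa\rangle_{k+1/2}$. By the geometric series, $\langle\rho\rangle_r$ is $1$ for $r>0$ and $0$ for $r<0$. Hence $\langle\kappa\rangle_{k+1/2}=\delta_{k,0}$, and (11) holds again.

*Boundedness.* Let $v\in P_k$, $y\in\mathbb R$ and $\phi(z)=f(z)/f(z+1)$. Since $f$ is real on $\mathbb R$, we have $|f_1(iy)|=|f_2(iy)|=|f(1+iy)|$. As the coordinates sum to zero, (7) gives
$$|e_v(k+iy)|=|\phi(iy)|^{n_k}.$$
With $u=q^{iy}$, condition (3) gives $|\phi(iy)|=q^{1/3}|T_0(u,q^3)/T_0(qu,q^3)|\le1$. Since $n_k\ge1$,
$$|H(v)|\le\sup_{|y|\le\pi/\lambda}|\phi(iy)\,\kappa(k+iy)|.$$
This supremum is finite for each $k$, because $\phi(0)=0$. It is bounded in $k$, because $\kappa(z)\to0$ uniformly as $\operatorname{Re}z\to\pm\infty$.

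*Conclusion.* Iterating (11) $N$ times expresses $H(v)$ as $t$ times the generating function of walks from $v$ to $w_0$ of length less than $N$, plus a remainder. The remainder has modulus at most $(3t)^N\sup|H|$, which tends to zero by (3). ∎

## 4. Proof of Theorem 1

Apply Theorem 3 at $v=w_{-k}$ with $r=-k$, use (9), and translate the variable. This gives
$$t\,G(w_{-k})=\langle e_{w_0}(z)\,\kappa(z-k)\rangle_0.\tag{12}$$
In each case we now move the contour by the period 3.

### Case C

Let $g(z)=-e_{w_0}(z+1)=f(z+1)/f(z)$. This function has period 3 and vanishes at $-1$ and $2$. By (12),
$$tE_{k+1}=-\langle g(z)\kappa(z-k)\rangle_{-1},\qquad tE_{k-2}=-\langle g(z)\kappa(z-k)\rangle_{2}.$$
The only possible poles between the two lines are $0$ and $1$. Since $f(3-z)=f(z)$, we have $g(1)=1$, so the point $1$ contributes $\delta_{k,1}$ to (10). At $0$, equations (5) and (6) give
$$g(z)=\frac c{\lambda z}+\frac1{6t}+O(z),\qquad\text{while}\qquad\kappa(z)=\frac1{\lambda z}-\frac16+O(z).$$
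So the point $0$ contributes $c\,\kappa(-k)$ if $k\ne0$, and $\frac1{6t}-\frac c6$ if $k=0$. Thus
$$t\,(E_{k+1}-E_{k-2})=\begin{cases}\delta_{k,1}-\dfrac{c\,q^{k/3}}{1-q^k},&k\ne0,\\[2mm] \dfrac1{6t}-\dfrac c6,&k=0.\end{cases}\tag{13}$$

It remains to sum over $k$. We have $T_1=(2u\partial_u-1)T_0$. So for $1<|u|<1/q$, the logarithmic derivative of (2) gives
$$\frac{T_1(u,q)}{T_0(u,q)}=\frac{u+1}{u-1}+2\sum_{m,k\ge1}q^{mk}(u^{-k}-u^k)=1-2\sum_{k\ne0}\frac{q^ku^k}{1-q^k}.$$
Take $u=sq^{-2/3}$. Multiplying (13) by $s^k$ and summing, we obtain
$$\frac{t(1-s^3)}{s}\,E(t,s)=s+\Big(\frac1{6t}-\frac{2c}3\Big)+\frac c2\,\frac{T_1(sq^{-2/3},q)}{T_0(sq^{-2/3},q)}.$$
Finally, $f(2)=f(1)$ and $f'(2)=-f'(1)$. By (6), equation (5) at $z=2$ therefore reads
$$\frac1{6t}-\frac{2c}3=-q^{-1/3}\frac{T_1(q^2,q^3)}{T_1(1,q^3)}.$$
Substituting this and the value of $c$ from (5) gives (C).

### Case V

Let
$$h(z)=e_{w_0}(z-1)=-\frac{f(1-z)f(1+z)}{f(z)^2}=-q^{1/3}\frac{\vartheta(1-z)\vartheta(1+z)}{\vartheta(z)^2}.$$
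This function is even, has periods $3$ and $\varpi$, and vanishes at the integers not divisible by 3. By Taylor's formula and (4),
$$h(z)=-\frac{c^2}{\lambda^2z^2}\left[1+\left(\frac{\vartheta''(1)}{\vartheta(1)}-\frac{\vartheta'(1)^2}{\vartheta(1)^2}-\frac{\vartheta'''(0)}{3\vartheta'(0)}\right)z^2+O(z^4)\right]=-\frac{c^2}{\lambda^2z^2}+\frac{c^2B}4+O(z^2).$$

By (12), $t\tilde E_k=\langle h(z)\kappa(z-k-1)\rangle_1$. The sum of three consecutive kernels telescopes, so
$$\begin{aligned}t\,(\tilde E_{k-1}+\tilde E_k+\tilde E_{k+1})&=\big\langle h(z)\big(\rho(z-k)-\rho(z-k-3)\big)\big\rangle_1\\&=\langle h(z)\rho(z-k)\rangle_1-\langle h(z)\rho(z-k)\rangle_{-2}\\&=\lambda\operatorname{Res}_0\,h(z)\rho(z-k).\end{aligned}$$
For $k\ne0$, this equals $-c^2\rho'(-k)/\lambda$. For $k=0$, we multiply the Laurent expansions of $h$ and $\rho$. The result is
$$t\,(\tilde E_{k-1}+\tilde E_k+\tilde E_{k+1})=\begin{cases}\dfrac{c^2q^k}{(1-q^k)^2},&k\ne0,\\[2mm] \dfrac{c^2}4\Big(B-\dfrac13\Big),&k=0.\end{cases}\tag{14}$$
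Multiplying by $s^k$ and summing gives
$$\frac{t(1+s+s^2)}s\,\tilde E(t,s)=\frac{c^2}4\left(B-\frac13+4\sum_{k\ne0}\frac{q^ks^k}{(1-q^k)^2}\right).\tag{15}$$

Since $(2m+1)^2=1+8\cdot\frac{m(m+1)}2$, we have $T_{\ell+2}=(1+8q\partial_q)T_\ell$. Also $T_1(1,q)=2\prod_{m\ge1}(1-q^m)^3$ by (2). The factors $1-q^m$ therefore cancel in the following logarithmic derivative:
$$\begin{aligned}-\frac{T_2(s,q)}{2T_0(s,q)}+\frac{T_3(1,q)}{6T_1(1,q)}&=-\frac13-4q\partial_q\log\prod_{m\ge1}(1-q^ms)(1-q^m/s)\\&=-\frac13+4\sum_{m,k\ge1}mq^{mk}(s^k+s^{-k})\\&=-\frac13+4\sum_{k\ne0}\frac{q^ks^k}{(1-q^k)^2}.\end{aligned}$$
Substituting this and the value of $c$ into (15) gives (V). This completes the proof of Theorem 1. ∎

**Remark (arbitrary endpoints).** In case C, reflection in the line through $0$ and $w_0$ preserves the lattice and reverses every edge. So the walks on the cover from $w_0$ to any vertex $v$ are counted by $G(v^*)$, where $|v^*|=|v|$ and $\arg v^*=2\arg w_0-\arg v$. Theorem 3 thus also counts cell-centred walks from $w_0$ by length, winding angle and endpoint, which is the more general problem considered in [4, §2].
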